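\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\tensor}{\mathbin{\widetilde{\otimes}}}
\newcommand{\dirac}{\mbox{$\not\negthinspace\partial$}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hc}{\hat{c}}
\newcommand{\pt}{\mathrm{pt}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sdim}{sdim}
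\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title[Real Dirac Induction]{Real Dirac Induction for Arbitrary Pairs of Compact Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an equal rank pair $H\subset G$ of compact connected Lie groups, Landweber identified Dirac induction with the pushforward of complex twisted super representation rings along $\Pi(T^{*}H)\to\Pi(T^{*}G)$. We extend this theorem to every closed subgroup of every compact Lie group, with real coefficients, in all degrees and for all finite dimensional twistings, and we compute the map in terms of coadjoint orbits. For connected $G$ the complex map is zero unless the rank difference $r$ vanishes. The real map is instead governed by $\eta^{r}$, where $\eta$ generates $KO^{-1}(\pt)$. We determine its image and obtain a Borel-Weil-Bott theorem for the mod~2 indices, which occur for $r=1,2$. For arbitrary $G$, we show that the map vanishes for all twistings if and only if $G/H$ carries an invariant form with components in degrees $3$ mod $4$ which is invertible under Clifford multiplication.
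\end{abstract}

\maketitle

\section{Introduction}

Given a compact Lie group $G$ with an invariant inner product $b$ on its Lie algebra $\g$, the $b$-twisted representations of the Lie supergroup $\Pi(T^{*}G)$ are the $G$-equivariant supermodules over the Clifford algebra $\Cl(\g)$. A closed subgroup $H$ gives an inclusion $j:\Pi(T^{*}H)\to\Pi(T^{*}G)$, and so a pushforward $j_{*}$ between super representation groups, whose values are a priori infinite sums. Working over $\C$, with connected groups of equal rank and $G$ semisimple, Landweber proved in \cite[\S 9]{L} that these sums are finite and that $j_{*}$ is Dirac induction, the equivariant index of twisted Dirac operators on $G/H$. Its value on an irreducible module is given by a form of the Borel-Weil-Bott theorem.

For connected $G$ and complex coefficients, nothing is gained by allowing subgroups of smaller rank, since all the indices are then zero. This is due to Bott \cite{B}, and in the twisted case to Landweber and Sjamaar \cite[\S 1]{LS}. The real Dirac operator, however, has a finer index in $KO$-theory, which includes the mod~2 indices of \cite{AS}. Already on the circle, where $H$ is trivial, this index is the nonzero class $\eta\in KO^{-1}(\pt)$.

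In this paper we determine real Dirac induction for all pairs $H\subset G$ of compact Lie groups, with no condition on rank, connectedness, or spin structures. We allow a further twisting by any finite dimensional graded real $C^{*}$-algebra $A$ with a $G$-action. This covers degree shifts, projective cocycles, and the complex, quaternionic, and $KR$ theories. Writing $B_{G}=\Cl(\g)\tensor A$, we show in Theorem \ref{index} that the pushforward is a map of uncompleted groups,
$$j_{*}:SR^{*}(H,B_{H})\longrightarrow SR^{*}(G,B_{G}),\qquad j_{*}[M]=\Index_{G}\dirac_{M}.$$
In Theorem \ref{formula} we compute it. An irreducible supermodule $M=M_{H}(\xi,F)$ is described by a regular element $\xi\in\h$ and a supermodule $F$ over the stabilizer of $\pm\xi$. There are no harmonic spinors if $\xi$ is singular in $\g$, and otherwise
\begin{equation}\label{eq:intro-formula}
\Ker\dirac_{M_{H}(\xi,F)}\cong M_{G}\bigl(\xi,\,\Ind_{\xi}F^{\circ}\bigr).
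\end{equation}
Here $F^{\circ}\subset F$ is cut out by an integrality condition. The functor $\Ind_{\xi}$ tensors with a Clifford algebra on $r=\rank G-\rank H$ generators and then induces from a subgroup of finite index. The last step cannot be avoided, as finite groups are among those we consider.

For connected $G$ the answer depends on one more integer. Let $\iota(H)$ be the largest dimension of a torus in $H$ which is inverted by an element of $H$. We show in Theorem \ref{image} that, for any closed subgroup $H$, the subgroup of $KO_{G}^{*}(\pt)$ consisting of indices of homogeneous Dirac operators on $G/H$ is
\begin{equation}\label{eq:intro-image}
\begin{cases}
\eta^{r}\,KO_{G}^{*}(\pt)&\text{if $\iota(H)=\iota(G)$,}\\
\text{the image of }K_{G}^{*}(\pt)\to KO_{G}^{*}(\pt)&\text{if $\iota(H)<\iota(G)$ and $r=0$,}\\
0&\text{if $\iota(H)<\iota(G)$ and $r>0$.}
\end{cases}
\end{equation}
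Since $\eta^{2}\neq0=\eta^{3}$, the real form of Bott's vanishing theorem begins exactly at $r=3$. When $H$ is connected, $G/H$ has an invariant spin structure, and $\iota(H)=\iota(G)$, Theorem \ref{bwb} gives the index for a self-dual irreducible $H$-module $U_{\mu}$ as
$$\Index_{G}\dirac^{G/H}_{U_{\mu}}=\pm\,\eta^{r}\,[V_{\lambda}]\qquad\text{if $\mu+\rho_{H}$ is conjugate to $\lambda+\rho_{G}$,}$$
and as zero if there is no such highest weight $\lambda$. For example, this produces infinitely many nonzero indices on $E_{6}/F_{4}$. For disconnected groups no bound on $r$ holds, and Theorem \ref{vanishing} gives a necessary and sufficient condition for vanishing which is valid for every pair.

Our main tool is the Dirac family of Freed, Hopkins, and Teleman \cite{FHT2,FHT3}, built from the cubic operator of Alekseev and Meinrenken \cite{AM} and Kostant \cite{K1}. They use it to describe the complex supermodules for any compact Lie group by orbits, and a footnote in \cite[\S 1.2]{FHT2} suggests a real version. Section \ref{orbits} is an adaptation of their work. For complex modules over Lie algebras, the kernel of the relative cubic operator was found by Kostant \cite{K1} in equal rank, where it gives the multiplets of \cite{GKRS}, and by Mehdi and Zierau \cite{MZ} in general; see also \cite{K2} and the work of Goette \cite{G1,G2} in unequal rank. We pass from this kernel to harmonic spinors by the method of \cite{Sl,L0}. The closest earlier mod~2 result known to us is Becker's formula \cite{Be} for one particular index, the real Kervaire semi-characteristic. For an orientable $G/H$ of dimension $4k+1$, it is $|W_{G}|/|W_{H}|$ mod~2 if $r=1$ and zero if $r>1$. To our knowledge, the real formula (\ref{eq:intro-formula}) and Theorems \ref{image}, \ref{bwb}, and \ref{vanishing}(a) are new.

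We begin in Section \ref{groups} with real super representation groups. The pushforward of \cite{L} is an adjoint with respect to an integer valued pairing, which cannot detect torsion, so we define it by a functor instead. Sections \ref{cubic} and \ref{orbits} treat the cubic Dirac operator and the orbit description of supermodules. We prove the general theorems in Section \ref{dirac-induction}, specialize to connected $G$ in Section \ref{connected}, and give the vanishing criterion in Section \ref{section-vanishing}.

\section{Real super representation groups}
\label{groups}

\subsection{Equivariant supermodules}

Vector spaces and algebras are real unless we say otherwise, and operators on tensor products obey the Koszul sign rule. Let $K$ be a compact Lie group. A \emph{$K$-superalgebra} is a finite dimensional $\Z_{2}$-graded real $C^{*}$-algebra $B$ on which $K$ acts continuously by even $*$-automorphisms. A \emph{$(K,B)$-supermodule} is a finite dimensional $B$-supermodule with a continuous even action of $K$ such that $k\beta k^{-1}=k\cdot\beta$ for $k\in K$ and $\beta\in B$. By averaging, it has an inner product which is invariant under $K$ and the grading, and for which $*$ is the adjoint. Hence it is completely reducible.

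We write $\Hom_{K,B}$ for the even homomorphisms. An \emph{odd endomorphism} is an odd operator which commutes with $K$ and supercommutes with $B$, and a \emph{supersymmetry} is an odd endomorphism with square $-1$.\footnote{Multiplication by the grading operator turns supersymmetries into the parity reversing involutions of \cite{L,L1}, so the following definition agrees with the one given there.} The Clifford algebra $\Cl(n)$ has $n$ skew-adjoint generators of square $-1$ and carries the trivial $K$-action.

\begin{definition}
The group $SR(K,B)$ is the Grothendieck group of $(K,B)$-supermodules, modulo the classes of those which admit a supersymmetry. We put $SR^{-n}(K,B)=SR(K,B\tensor\Cl(n))$.
\end{definition}

These groups have period eight, and we regard $SR^{*}(K,B)$ as $\Z_{8}$-graded. It is a module over $SR^{*}(1,\R)$, which is $KO^{*}(\pt)$ by \cite{ABS}. The class $\eta=[\Cl(1)]$ satisfies $\eta^{n}=[\Cl(n)]$, as well as $2\eta=0$, $\eta^{2}\neq0$, and $\eta^{3}=0$. More generally, $SR^{*}(K,\R)=KO^{*}_{K}(\pt)$ and $SR^{*}(K,\C)=K^{*}_{K}(\pt)$.

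For an irreducible $S$, an odd endomorphism preserves the sum of the isotypic components of $S$ and of its parity reversal $\Pi S$. So $SR(K,B)$ is a direct sum of groups indexed by the sets $\{S,\Pi S\}$, and we let the completion $\widehat{SR}(K,B)$ be the corresponding product. A direct sum of irreducibles with finite multiplicities is called \emph{admissible}, and it has a class in the completion. The following is Bott's argument from \cite{B}.

\begin{lemma}\label{bott}
If $P$ is a skew-adjoint odd endomorphism of an admissible supermodule $N$, then $[N]=[\Ker P]$ in $\widehat{SR}(K,B)$.
\end{lemma}

\begin{proof}
The component of $N$ belonging to $\{S,\Pi S\}$ is finite dimensional and preserved by $P$. On the orthogonal complement of $\Ker P$ in this component, $P(-P^{2})^{-1/2}$ is a supersymmetry.
\end{proof}

\subsection{The Thom isomorphism}

For a Euclidean space $V$, let $\Cl(V)$ be the Clifford algebra with $v^{2}=-|v|^{2}$ and $v^{*}=-v$, and let $\Cl^{+}(V)$ be the one with $v^{2}=|v|^{2}$ and $v^{*}=v$. Under the usual identification of $\Cl(V)$ with $\Lambda^{*}V$, the self-adjoint odd elements form the subspace $\bigoplus_{k}\Lambda^{4k+3}V$. For odd $\theta\in\Cl(V)$, define an operator on $\Cl(V)$ by
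$$\hc(\theta)\,\omega=(-1)^{|\omega|}\,\omega\,\theta.$$
It supercommutes with left multiplication. If $\pr:\Cl(V)\to\R$ denotes the scalar part, then
\begin{equation}\label{eq:chat}
\hc(\theta)^{*}=-\hc(\theta^{*}),\qquad \pr\bigl(\hc(\theta)\,\omega\bigr)=-\pr(\theta\omega).
\end{equation}
Since $\hc(v)^{2}=|v|^{2}$ for $v\in V$, the operators $\hc(v)$ generate a copy of $\Cl^{+}(V)$, and its odd elements are exactly the $\hc(\theta)$. Together with left multiplication they give $\Cl(V)\tensor\Cl^{+}(V)\cong\End(\Cl(V))$. Thus, if $K$ acts orthogonally on $V$, the functor $N\mapsto\Cl(V)\otimes N$ is an equivalence of categories, which induces the Thom isomorphism
\begin{equation}\label{eq:thom}
SR^{*}(K,B)\xrightarrow{\cong}SR^{*}\bigl(K,\,\Cl(V)\tensor\Cl^{+}(V)\tensor B\bigr).
\end{equation}

\subsection{Pushforwards}
\label{pushforwards}

Let $K'\subset K$ be a closed subgroup, and suppose that the $K$-superalgebra $B$ factors $K'$-equivariantly as $\Cl(V)\tensor B'$. Given a $(K',B')$-supermodule $M$, we form the $(K',B)$-supermodule $E=\Cl(V)\otimes M$ and define
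$$\Ind M=\Gamma(K\times_{K'}E).$$
This is the space of $K$-finite smooth functions $f:K\to E$ with $f(kk')=k'^{-1}f(k)$ for $k'\in K'$. The group $K$ acts by left translation, and $B$ acts by $(\beta f)(k)=(k^{-1}\cdot\beta)f(k)$. Let $\ev:\Ind M\to M$ be the map $f\mapsto(\pr\otimes1)f(1)$.

\begin{lemma}\label{frobenius}
For any $(K,B)$-supermodule $N$, composition with $\ev$ is an isomorphism
$$\Hom_{K,B}(N,\Ind M)\xrightarrow{\cong}\Hom_{K',B'}(N,M).$$
\end{lemma}

\begin{proof}
Evaluation at $1$ identifies the left side with $\Hom_{K',B}(N,E)$, the inverse taking $\phi$ to the map $\Phi(v)(k)=\phi(k^{-1}v)$. After taking adjoints, composition with $\pr\otimes1$ becomes the restriction map $\Hom_{K',B}(E,N)\to\Hom_{K',B'}(M,N)$. This is bijective because $E=B\otimes_{B'}M$.
\end{proof}

In particular, $\Ind M$ is admissible. A supersymmetry of $M$ induces one of $\Ind M$, so we obtain a homomorphism $SR^{*}(K',B')\to\widehat{SR}{}^{*}(K,B)$.

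\subsection{Twistings}

From now on, $G$ is a compact Lie group with identity component $G^{0}$, and $H$ is a closed subgroup. We fix a $G$-invariant inner product $b$ on $\g$. We use it to identify $\g$ and its subspaces with their duals, and to write $\g=\p\oplus\h$. A \emph{twisting} is a $G$-superalgebra $A$. We put
$$B_{H}=\Cl(\h)\tensor A,\qquad B_{G}=\Cl(\g)\tensor A=\Cl(\p)\tensor B_{H}.$$

\begin{definition}
The twisted super representation group of $\Pi(T^{*}G)$ is $SR^{*}(G,B_{G})$, and the pushforward along $j:\Pi(T^{*}H)\to\Pi(T^{*}G)$ is
$$j_{*}:SR^{*}(H,B_{H})\to\widehat{SR}{}^{*}(G,B_{G}),\qquad j_{*}[M]=[\Ind M].$$
\end{definition}

For $A=\C$ these are the $b$-twisted groups of \cite{L}. Lemma \ref{frobenius}, applied to $N$ and $\Pi N$, is then the reciprocity law which defines the pushforward there, so the two maps agree. To twist by a central extension of $G$ by $S^{1}$, take $A=\End_{\C}(Z)$ for a nonzero unitary projective representation $Z$ with the opposite cocycle. For $KR$-theory, take $A=\C$ with $G$ acting through a homomorphism to the group generated by complex conjugation. Degree shifts can be absorbed into $A$, so we usually leave them out of the notation.

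\section{The cubic Dirac operator}
\label{cubic}

Let $\{e_{k}\}$ be an orthonormal basis of $\g$. The action of $X\in\g$ on $\Cl(\g)$ is the commutator with
$$\gamma(X)=\frac14\sum_{k}e_{k}\cdot[X,e_{k}].$$
As an ungraded algebra, $A$ is semisimple. So its derivations are inner, and it is the direct sum of its center and the span of its ordinary commutators. The action of $X$ on $A$ is therefore the commutator with a unique element $\alpha(X)$ of that span. By uniqueness, $\alpha(X)$ is even and skew-adjoint, and $\alpha$ is a $G$-equivariant Lie algebra homomorphism.

Let $N$ be a $(G,B_{G})$-supermodule, and let $\pi$ be the derivative of the $G$-action. Then
$$u=\pi-\gamma-\alpha$$
is a representation of $\g$ by skew-adjoint operators which commute with $B_{G}$. For a subspace $V\subset\g$ with orthonormal basis $\{v_{k}\}$, put
$$\theta_{V}=\frac1{12}\sum_{k,l,m}b([v_{k},v_{l}],v_{m})\,v_{k}v_{l}v_{m}\in\Lambda^{3}V.$$
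The \emph{cubic Dirac operator} on $N$ is $D_{\g}=\sum_{k}e_{k}\,u(e_{k})+\theta_{\g}$. It is odd and self-adjoint, commutes with $G$, and supercommutes with $A$. We need two standard identities in $U(\g)\otimes\Cl(\g)$, from \cite{AM,K1} (see \cite[\S 1.2]{FHT2} for our signs):
\begin{equation}\label{eq:cubic}
D_{\g}X+XD_{\g}=-2\bigl(u(X)+\gamma(X)\bigr),\qquad
D_{\g}^{2}=-\sum_{k}u(e_{k})^{2}+|\rho|^{2}.
\end{equation}
Here $X\in\g$ acts on the left side by Clifford multiplication, and $\rho=\rho_{G}$ is half the sum of the positive roots.

We may also view $N$ as an $(H,B_{H})$-supermodule, and as such it has an operator $D_{\h}$. Let $\{X_{k}\}$ be an orthonormal basis of $\p$. Kostant's relative operator is
$$D_{\g/\h}=\sum_{k}X_{k}\,u(X_{k})+\theta_{\p}.$$
The following decomposition is well known; see for example \cite{HPR}.

\begin{lemma}\label{split}
We have $D_{\g}=D_{\g/\h}+D_{\h}$, and $D_{\g/\h}$ is a self-adjoint odd endomorphism of the $(H,B_{H})$-supermodule $N$. In particular, it anti-commutes with $D_{\h}$.
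\end{lemma}

\begin{proof}
For $Y\in\h$, write $\gamma(Y)=\gamma_{\h}(Y)+\gamma_{\p}(Y)$ with summands in $\Cl(\h)$ and $\Cl(\p)$. The representation which enters $D_{\h}$ is $\pi-\gamma_{\h}-\alpha=u+\gamma_{\p}$. Since $[\h,\h]\subset\h$, we have $\theta_{\g}=\theta_{\p}+\sum_{l}Y_{l}\,\gamma_{\p}(Y_{l})+\theta_{\h}$ for an orthonormal basis $\{Y_{l}\}$ of $\h$. This gives the first claim. Both $D_{\g}$ and $D_{\h}$ commute with $H$ and supercommute with $A$, and by (\ref{eq:cubic}) both have anti-commutator $-2(\pi(Y)-\alpha(Y))$ with $Y$. So their difference is an odd endomorphism. Finally, $D_{\h}$ is an odd operator built from $B_{H}$ and $\pi(\h)$.
\end{proof}

\section{Coadjoint orbits}
\label{orbits}

\subsection{The Dirac family}

Let $\hG=G\times\{\pm1\}$. It acts on $B_{G}$ through $G$, and on $\C$ with $-1$ acting by conjugation. By Galois descent, complexification $N\mapsto N_{\C}$ identifies $(G,B_{G})$-supermodules with $(\hG,\C\otimes B_{G})$-supermodules. We also let $\hG$ act on the parameter space $\g\cong\g^{*}$ by
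$$(g,\pm1)\ast\xi=\pm\Ad_{g}\xi,$$
and we write $\hG_{\xi}$ for the stabilizer of $\xi$ under this action.

\begin{definition}
The \emph{fiber} of $N$ at $\xi\in\g$ is $N_{\xi}=\Ker(D_{\g}-i\xi)\subset N_{\C}$.
\end{definition}

The operator $D_{\g}-i\xi$ is odd and self-adjoint, and $gN_{\xi}=N_{g\ast\xi}$ for $g\in\hG$.

Choose a maximal torus $T\subset G^{0}$ and a closed Weyl chamber $\ft_{+}\subset\ft$, and let $\fn\subset\g_{\C}$ be the sum of the positive root spaces. A vector has weight $\nu\in\ft$ if each $X\in\ft$ acts on it by $i\,b(\nu,X)$. Let $V_{\lambda}$ be the irreducible complex $\g$-module of highest weight $\lambda$. Let $\mathbb{S}$ be the irreducible complex $\Cl(\ft^{\perp})$-supermodule generated by an even vector killed by $\fn$. Under $\gamma(\ft)\subset\Cl(\ft^{\perp})$ that vector has weight $\rho$, and the other weights are $\rho$ minus nonempty sums of positive roots. Put $P_{\lambda}=V_{\lambda}\otimes_{\C}\mathbb{S}$, and let $p_{\lambda}$ be the product of the two highest vectors. The algebra $U(\g_{\C})\otimes\Cl(\ft^{\perp})$ acts on $P_{\lambda}$ through all of $\End_{\C}(P_{\lambda})$. Decomposing $N_{\C}$ under $u(\g)$ and $\Cl(\ft^{\perp})$ thus gives
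\begin{equation}\label{eq:decompose}
N_{\C}\cong{\bigoplus}_{\lambda}P_{\lambda}\otimes_{\C}F_{\lambda},
\end{equation}
where the $F_{\lambda}$ are complex $\Cl(\ft)\tensor A$-supermodules. The next lemma is \cite[Proposition 1.19]{FHT2} in our setting.

\begin{lemma}\label{fiber}
Let $\xi\in\ft_{+}$. If $\xi=\lambda+\rho$ for a weight $\lambda$ appearing in (\ref{eq:decompose}), then $N_{\xi}=p_{\lambda}\otimes F_{\lambda}$. Otherwise $N_{\xi}=0$.
\end{lemma}

\begin{proof}
On the vectors in $P_{\lambda}\otimes F_{\lambda}$ of weight $\nu$ for $u+\gamma$, the identities (\ref{eq:cubic}) give
$$(D_{\g}-i\xi)^{2}=|\lambda+\rho|^{2}-2b(\nu,\xi)+|\xi|^{2}=|\lambda+\rho-\xi|^{2}+2b(\lambda+\rho-\nu,\xi).$$
Both terms on the right are nonnegative, since $\lambda+\rho-\nu$ is a sum of positive roots. The first vanishes only for $\xi=\lambda+\rho$. In that case $\xi$ is strictly dominant, and the second vanishes only for $\nu=\lambda+\rho$.
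\end{proof}

\subsection{Classification}

We call $\xi$ \emph{$G$-regular} if its centralizer $\ft$ in $\g$ is abelian. By Lemma \ref{fiber}, nonzero fibers occur only at such points. The torus $T=\exp\ft$ is then equal to $\hG_{\xi}\cap G^{0}$, and it has finite index in $\hG_{\xi}$. Consider the map
$$\chi:\ft\to\C\otimes A,\qquad\chi(X)=i\,b(\xi,X)+\alpha(X).$$
It is $\hG_{\xi}$-equivariant when $\ft$ carries the ordinary adjoint action.

\begin{definition}
For $G$-regular $\xi$, let $\F_{G}(\xi)$ be the category of $\bigl(\hG_{\xi},\,\C\otimes\Cl(\ft)\tensor A\bigr)$-supermodules on which $\exp X$ acts by $e^{\chi(X)}$ for all $X\in\ft$.
\end{definition}

By Lemma \ref{fiber}, the fiber $N_{\xi}$ is an object of $\F_{G}(\xi)$.

\begin{proposition}\label{classify}
Let $\xi$ run over representatives of the $\hG$-orbits of $G$-regular elements. Then $N\mapsto(N_{\xi})$ is an equivalence from the category of $(G,B_{G})$-supermodules to $\bigoplus_{\xi}\F_{G}(\xi)$. It is also bijective on odd endomorphisms.
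\end{proposition}

\begin{proof}
Take the representatives in $\ft_{+}$, and let $Q$ be the stabilizer of $\ft_{+}$ in $\hG$. Then $\hG=G^{0}Q$, each regular $\hG$-orbit meets $\ft_{+}$ in one $Q$-orbit, and $\hG_{\xi}\subset Q$ for regular $\xi\in\ft_{+}$. A complex linear map $N_{\C}\to N'_{\C}$ which supercommutes with $B_{G}$ commutes with $G^{0}$ if and only if it commutes with $u(\g)$. By (\ref{eq:decompose}) and Lemma \ref{fiber}, restriction identifies such maps with the families of complex linear maps $N_{\xi}\to N'_{\xi}$, for $\xi\in\ft_{+}$, which supercommute with $\Cl(\ft)\tensor A$. Taking $Q$-invariants shows that our functor is bijective on both even and odd morphisms.

It remains to realize a given nonzero $F\in\F_{G}(\xi)$. The weights of $T$ on $F$ are integral on coroots, and so are the weights of the representation $\alpha$ of $\g$ on $F$. Since $\xi$ is a difference of two such weights and is strictly dominant, $\lambda=\xi-\rho$ is the highest weight of a finite dimensional $\g$-module.

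The group $\hG_{\xi}$ acts on $U(\g_{\C})\otimes\Cl(\ft^{\perp})$ by linear or conjugate-linear automorphisms. These preserve $\fn$ and the span of the elements $X-i\,b(\lambda,X)\in U(\g_{\C})$ for $X\in\ft$. So each of them is implemented on $P_{\lambda}$ by a unique even operator, linear or conjugate-linear, which fixes $p_{\lambda}$. For $\exp X\in T$ this operator is the exponential of $u(X)+\gamma(X)-i\,b(\xi,X)$.

Now $P_{\lambda}\otimes_{\C}F$ carries actions of $\C\otimes B_{G}$, of $\hG_{\xi}$, and of $\g$ through $\pi=u+\gamma+\alpha$. The derivative of the $T$-action is $\pi|_{\ft}$. Since $\pi_{1}(T)\to\pi_{1}(G^{0})$ is onto, $\pi$ integrates to $G^{0}$. The resulting action is normalized by $\hG_{\xi}$ and agrees with it on $T$, so we obtain a supermodule for the open subgroup $G^{0}\hG_{\xi}$. Induce it to $\hG$. The result is a sum of translates of $P_{\lambda}\otimes F$, one for each $G^{0}$-orbit in $\hG\ast\xi$. By Lemma \ref{fiber}, its fiber at $\xi$ is $F$, and its fibers off $\hG\ast\xi$ vanish.
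\end{proof}

We write $M_{G}(\xi,F)$ for the supermodule corresponding to $F\in\F_{G}(\xi)$. Every irreducible has this form, and $SR^{*}(G,B_{G})$ is the direct sum of the super representation groups of the categories $\F_{G}(\xi)$. All of this applies equally to $H$. The fibers for the two groups are related as follows.

\begin{proposition}\label{restrict}
For a $(G,B_{G})$-supermodule $N$, let $\mathcal{H}(N)$ be the $(H,B_{H})$-supermodule $\Ker D_{\g/\h}\subset N$. Then $\mathcal{H}(N)_{\xi}=N_{\xi}$ for all $\xi\in\h$.
\end{proposition}

\begin{proof}
By Lemma \ref{split}, $D_{\g}-i\xi$ is the sum of the anti-commuting self-adjoint operators $D_{\g/\h}$ and $D_{\h}-i\xi$. Its square is the sum of their squares, so its kernel is the intersection of their kernels.
\end{proof}

\section{Dirac induction}
\label{dirac-induction}

\subsection{The index}

Let $M$ be an $(H,B_{H})$-supermodule, and put $E=\Cl(\p)\otimes M$. For $X\in\g$ and $f:G\to E$, let $R_{X}f(g)=\frac{d}{dt}\big|_{t=0}f(g\exp tX)$, and set
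$$(\nabla_{X}f)(g)=R_{X}f(g)+\bigl(\gamma(X)+\alpha(X)\bigr)f(g).$$
For $\beta\in B_{G}$, the derivative $R_{X}(g^{-1}\cdot\beta)$ is $-[\gamma(X)+\alpha(X),\,g^{-1}\cdot\beta]$. So $\nabla_{X}$ commutes with the action of $B_{G}$ defined in Section \ref{pushforwards}. Letting $\hc$ act on the factor $\Cl(\p)$ of $E$, we define
$$\dirac_{M}=\sum_{k}\hc(X_{k})\,\nabla_{X_{k}}-\hc(\theta_{\p}).$$
This expression is $H$-invariant, so it acts on sections of $G\times_{H}E$. It is odd, commutes with $G$, and supercommutes with $B_{G}$. By (\ref{eq:chat}) it is formally skew-adjoint. Its symbol is the Clifford multiplication $\hc$, so it is elliptic, and its kernel is a finite dimensional sub-supermodule of $\Ind M$. Its \emph{index} is the class
$$\Index_{G}\dirac_{M}=[\Ker\dirac_{M}]\in SR(G,B_{G}).$$

\begin{theorem}\label{index}
For any closed subgroup $H$ of a compact Lie group $G$ and any twisting $A$, the pushforward takes values in the uncompleted group, and it is given by
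$$j_{*}:SR^{*}(H,B_{H})\to SR^{*}(G,B_{G}),\qquad j_{*}[M]=\Index_{G}\dirac_{M}.$$
\end{theorem}

\begin{proof}
Apply Lemma \ref{bott} to the endomorphism $\dirac_{M}$ of $\Ind M$.
\end{proof}

\begin{remark}
Over $\R$ the sign of $b$ matters: the theorem fails with $\Cl^{+}$ in place of $\Cl$. Take $G=\mathrm{O}(2)$, let $H$ be generated by a reflection, and let $A=M=\R$. Then $\Ind M$ contains $\Cl^{+}(\g)\otimes V$ once for each two dimensional irreducible $G$-module $V$. This summand has only scalar even endomorphisms. Its odd ones are the multiples of the product of a generator of the supercommutant $\Cl(\g)$ with a complex structure on $V$, and this product has square $+1$. So an odd number of copies never admits a supersymmetry, and $[\Ind M]$ has infinitely many nonzero components.
\end{remark}

We now pull $j_{*}$ back through the Thom isomorphisms. Let $A'$ be a superalgebra with trivial $G$-action, such as $\Cl(n)$ or $\C$. An $(H,\Cl^{+}(\p)\tensor A')$-supermodule $W$, with Clifford action $c$, gives a homogeneous Clifford bundle $G\times_{H}W$ with Dirac operator $\dirac^{W}=\sum_{k}c(X_{k})R_{X_{k}}$. By Lemma \ref{bott}, its index $[\Ker\dirac^{W}]\in SR(G,A')$ is $[\Gamma(G\times_{H}W)]$, and the same holds for any other invariant choice of connection giving a skew-adjoint operator.\footnote{For $A'=\Cl(n)$, multiplying by the grading operator gives a self-adjoint $\Cl(n)$-linear Dirac operator as in \cite{LM}, and our index is its equivariant Clifford index in $KO_{G}^{-n}(\pt)$.}

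\begin{proposition}\label{compare}
For $A=\Cl^{+}(\g)\tensor A'$, the Thom isomorphisms (\ref{eq:thom}) for $\h$ and $\g$ identify $j_{*}$ with the map
$$SR^{*}\bigl(H,\Cl^{+}(\p)\tensor A'\bigr)\to SR^{*}(G,A'),\qquad[W]\mapsto\Index_{G}\dirac^{W}.$$
\end{proposition}

\begin{proof}
Here $M=\Cl(\h)\otimes W$ and $E=\Cl(\g)\otimes W$. The subalgebra $\Cl^{+}(\h)$ of $A$ acts on $E$ by $\hc$, while $\Cl^{+}(\p)$ acts by $c$. The even operator
$$\exp\Bigl(\frac{\pi}{4}\sum_{k}\hc(X_{k})\,c(X_{k})\Bigr)$$
commutes with $H$, $\Cl(\g)$, $\Cl^{+}(\h)$, and $A'$, and it conjugates $c(X)$ to $\hc(X)$ for $X\in\p$. So we may assume that all of $\Cl(\g)\tensor\Cl^{+}(\g)$ acts on the first factor of $E$. Since this factor is a $G$-module, we get $\Ind M\cong\Cl(\g)\otimes\Gamma(G\times_{H}W)$.
\end{proof}

With $A'=\C$ and connected groups of equal rank, $W$ is the product of the spin module of $\p$ with a projective representation of $H$, and we recover the theorem of \cite{L}.

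\subsection{The orbit formula}

Suppose that $\xi\in\h$ is $G$-regular. Its centralizer splits as
$$\ft=\fa\oplus\fs,\qquad\fa=\ft\cap\p,\quad\fs=\ft\cap\h.$$
Here $\fs$ is a Cartan subalgebra of $\h$, so $\dim\fa=r=\rank G-\rank H$. The splitting is preserved by $T\hH_{\xi}$, which is a subgroup of finite index in $\hG_{\xi}$. Let $\F'(\xi)$ be the category of $\bigl(T\hH_{\xi},\,\C\otimes\Cl(\fs)\tensor A\bigr)$-supermodules on which $\exp X$ acts by $e^{\chi(X)}$ for all $X\in\ft$.

For $F\in\F_{H}(\xi)$, define
$$F^{\circ}=\bigl\{v\in F:\ (\exp X)\,v=e^{\chi(X)}v\text{ whenever $X\in\ft$ and $\exp X\in H$}\bigr\}.$$
The operators $e^{-\chi(X)}\exp X$ occurring here are even, commute with $\C\otimes\Cl(\fs)\tensor A$, and are permuted by $\hH_{\xi}$. So $F^{\circ}$ is a sub-supermodule. The condition applies in particular when $\exp X=1$, so the rule $\exp X\mapsto e^{\chi(X)}$ defines an action of $T$ on $F^{\circ}$. This action is normalized by $\hH_{\xi}$ and agrees with it on $T\cap H$, which makes $F^{\circ}$ an object of $\F'(\xi)$. Every object of $\F'(\xi)$ arises in this way from its own restriction to $\hH_{\xi}$.

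Next, the construction of Section \ref{pushforwards} gives a functor
$$\Ind_{\xi}:\F'(\xi)\to\F_{G}(\xi),\qquad
\Ind_{\xi}F'=\Gamma\bigl(\hG_{\xi}\times_{T\hH_{\xi}}(\Cl(\fa)\otimes F')\bigr).$$
These are sections over a finite set, and $T$ acts on them as required because $\chi$ is equivariant.

\begin{theorem}\label{formula}
Let $H$ be a closed subgroup of a compact Lie group $G$, and let $A$ be any twisting. Let $M=M_{H}(\xi,F)$, where $\xi\in\h$ is $H$-regular and $F\in\F_{H}(\xi)$. Then
$$\Ker\dirac_{M}\cong
\begin{cases}
M_{G}(\xi,\,\Ind_{\xi}F^{\circ})&\text{if $\xi$ is $G$-regular,}\\
0&\text{otherwise,}
\end{cases}$$
and $j_{*}[M]$ is the class of this supermodule.
\end{theorem}

\begin{proof}
Let $N$ be a $(G,B_{G})$-supermodule, and let $\Phi\in\Hom_{G,B_{G}}(N,\Ind M)$. Write $\Phi(v)(g)=\phi(g^{-1}v)$ with $\phi:N\to E$ a $B_{G}$-linear map, and put $\psi=\ev\circ\,\Phi$. Then $(\nabla_{X}\Phi(v))(1)=-\phi(u(X)v)$, and so the second identity in (\ref{eq:chat}) gives
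$$\ev\bigl(\dirac_{M}\Phi(v)\bigr)=\psi\Bigl(\sum_{k}X_{k}\,u(X_{k})\,v+\theta_{\p}\,v\Bigr)=\psi(D_{\g/\h}\,v).$$
By Lemma \ref{frobenius}, the sub-supermodule $\dirac_{M}\Phi(N)$ of $\Ind M$ is zero if and only if it is killed by $\ev$. Thus $\Phi$ takes values in $\Ker\dirac_{M}$ if and only if $\psi$ vanishes on the image of $D_{\g/\h}$, which is the orthogonal complement of $\mathcal{H}(N)$. Combining this with Propositions \ref{classify} and \ref{restrict}, we obtain
$$\Hom_{G,B_{G}}(N,\Ker\dirac_{M})\cong\Hom_{H,B_{H}}(\mathcal{H}(N),M)\cong\Hom_{\F_{H}(\xi)}(N_{\xi},F).$$

If $\xi$ is not $G$-regular, then $N_{\xi}=0$ for all $N$, and so $\Ker\dirac_{M}=0$. Suppose that $\xi$ is $G$-regular. Since $\exp X$ acts on $N_{\xi}$ by $e^{\chi(X)}$, any homomorphism $N_{\xi}\to F$ takes values in $F^{\circ}$ and commutes with $T$. By Lemma \ref{frobenius} and Proposition \ref{classify}, the last space is therefore
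$$\Hom_{\F'(\xi)}(N_{\xi},F^{\circ})\cong\Hom_{\F_{G}(\xi)}(N_{\xi},\Ind_{\xi}F^{\circ})\cong\Hom_{G,B_{G}}\bigl(N,M_{G}(\xi,\Ind_{\xi}F^{\circ})\bigr).$$
Letting $N$ run over the irreducibles proves the isomorphism. The final statement is Theorem \ref{index}.
\end{proof}

\section{Connected groups}
\label{connected}

In this section $G$ is connected, while $H$ is any closed subgroup.

\begin{definition}
The \emph{inversion rank} $\iota(K)$ of a compact Lie group $K$ is the largest dimension of an abelian subalgebra of its Lie algebra on which some element of $K$ acts by $-1$.
\end{definition}

Clearly $\iota(H)\leq\iota(G)$. We call an adjoint orbit \emph{self-dual} if it is equal to its negative.

\begin{lemma}\label{inversion}
Let $\ft^{-}\subset\ft$ be the $(-1)$-eigenspace of the longest element $w_{0}$ of the Weyl group. Then $\ft^{-}$ meets every self-dual orbit, and every abelian subalgebra $\fq$ on which an element of $G$ acts by $-1$ is conjugate to a subspace of $\ft^{-}$. In particular, $\iota(G)=\dim\ft^{-}$.
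\end{lemma}

\begin{proof}
If $X\in\ft_{+}$ is conjugate to $-X$, then $X$ and $-w_{0}X$ are conjugate elements of $\ft_{+}$, and so $X\in\ft^{-}$. Now conjugate $\fq$ into $\ft$. One of the finitely many closed chambers contains a nonempty open subset of $\fq$, and after a further conjugation this chamber is $\ft_{+}$. That open subset lies in $\ft^{-}$, and it spans $\fq$.
\end{proof}

Let $\xi\in\h$ be $G$-regular. Its centralizer in $G$ is $T$, so $T$ has index two in $\hG_{\xi}$ if the orbit of $\xi$ is self-dual, and $\hG_{\xi}=T$ otherwise. We say that $H$ \emph{inverts} $\xi$ if $\Ad_{h}\xi=-\xi$ for some $h\in H$. In that case $T\hH_{\xi}=\hG_{\xi}$, and $h$ acts on $\ft=\fa\oplus\fs$ as the longest element for the chamber containing $\xi$. Its $(-1)$-eigenspaces $\fa^{-}\subset\fa$ and $\fs^{-}\subset\fs$ satisfy
\begin{equation}\label{eq:aminus}
\dim\fa^{-}=\iota(G)-\dim\fs^{-}\geq\iota(G)-\iota(H).
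\end{equation}
If $H$ is connected, then equality holds, by Lemma \ref{inversion} applied to $H$.

Let $\Sigma(\xi)$ be the summand of $SR^{*}(G,B_{G})$ belonging to the $\hG$-orbit of $\xi$, and let $\Sigma'(\xi)$ be the graded super representation group of $\F'(\xi)$. A \emph{complex structure} on a supermodule is an even endomorphism with square $-1$. We call a class \emph{complex} if it lies in the subgroup generated by the supermodules which admit one.

\begin{lemma}\label{cases}
The map $\Ind_{\xi}:\Sigma'(\xi)\to\Sigma(\xi)$ is given as follows.
\begin{enumerate}
\item[(a)] If $H$ does not invert $\xi$, then it is zero for $r>0$, and for $r=0$ its image consists of the complex classes in $\Sigma(\xi)$.
\item[(b)] If $H$ inverts $\xi$ and $\fa^{-}\neq0$, then it is zero.
\item[(c)] If $H$ inverts $\xi$ and $\fa^{-}=0$, then there is an isomorphism of $KO^{*}(\pt)$-modules $\Sigma(\xi)^{*}\cong\Sigma'(\xi)^{*-r}$, under which it is multiplication by $\eta^{r}$.
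\end{enumerate}
\end{lemma}

\begin{proof}
For a unit vector $X\in\fa$, the odd operator $i\,\hc(X)$ on $\Cl(\fa)\otimes F'$ has square $-1$. It supercommutes with $\C\otimes\Cl(\ft)\tensor A$ and commutes with $T$. If $X\in\fa^{-}$, it also commutes with the conjugate-linear element $(h,-1)$. This gives a supersymmetry in case (b), and in case (a) when $r>0$, since there $T\hH_{\xi}=T$.

In case (a) with $r=0$, the functor is induction from $T$ to $\hG_{\xi}$. If these groups are equal, then it is the identity, and multiplication by $i$ is a complex structure on every object. Otherwise choose $w\in\hG_{\xi}\setminus T$. The induced objects are those of the form $F'\oplus wF'$, and the operator $i\oplus(-i)$ is a complex structure on such an object. Conversely, an object with a complex structure is induced from the $i$-eigenspace of that structure.

In case (c), the group $T\hH_{\xi}=\hG_{\xi}$ acts trivially on $\Cl(\fa)\cong\Cl(r)$. So the category $\F_{G}(\xi)$ for the twisting $A$ is the category $\F'(\xi)$ for the twisting $A\tensor\Cl(r)$. The functor $\Ind_{\xi}$ becomes the tensor product with the supermodule $\Cl(r)$, whose class is $\eta^{r}$.
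\end{proof}

\begin{theorem}\label{image}
Let $H$ be a closed subgroup of a compact connected Lie group $G$, with rank difference $r$. For any twisting, the image of $j_{*}$ is
$$\begin{cases}
\eta^{r}\,SR^{*}(G,B_{G})&\text{if $\iota(H)=\iota(G)$,}\\
\text{the subgroup of complex classes}&\text{if $\iota(H)<\iota(G)$ and $r=0$,}\\
0&\text{if $\iota(H)<\iota(G)$ and $r>0$.}
\end{cases}$$
In particular, $j_{*}=0$ whenever $r\geq3$.
\end{theorem}

\begin{proof}
By Theorem \ref{formula}, the image of $j_{*}$ is the sum of the images of the maps in Lemma \ref{cases}, over all $G$-regular $\xi\in\h$. Note that if $r=0$, then every orbit meets $\h$ and case (b) does not occur. If $\iota(H)<\iota(G)$, then case (c) is excluded by (\ref{eq:aminus}), and the last two lines follow.

Suppose that $\iota(H)=\iota(G)$, and choose an abelian subalgebra $\fq\subset\h$ of this dimension on which some $h\in H$ acts by $-1$. By Lemma \ref{inversion}, each self-dual regular orbit contains a point $\xi\in\fq$. Then $\fq\subset\fs^{-}$, so $\fa^{-}=0$, and case (c) shows that the image contains $\eta^{r}\Sigma(\xi)$. By Lemma \ref{cases}, the other points of the orbit contribute nothing more.

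For a regular orbit which is not self-dual, only case (a) occurs, and $\hG_{\xi}=T$. We get all of $\Sigma(\xi)$ if $r=0$, and zero if $r>0$. This is again $\eta^{r}\Sigma(\xi)$, because $i\,\hc(e_{1})$ is a supersymmetry of $\Cl(1)\otimes F$ for all $F\in\F_{G}(\xi)$.
\end{proof}

Taking $A=\Cl^{+}(\g)$ and using Proposition \ref{compare} gives the list (\ref{eq:intro-image}). Since $KO^{*}(\pt)$ is a summand of $KO^{*}_{G}(\pt)$, nonzero indices exist precisely when $r=0$, or when $r\leq2$ and $\iota(H)=\iota(G)$. We also see that disconnected subgroups are needed in the real theory even in equal rank. For nonabelian $G$, real Dirac induction from $T$ is not onto, but it becomes onto when we enlarge $T$ by a representative of $w_{0}$.

To obtain a formula in terms of highest weights, suppose that $H$ is connected and that its action on $\p$ is lifted to the spin group in $\Cl^{+}(\p)$. Identify $\p$ with $\R^{d}$. Let $\mathbb{S}_{\p}=\Cl(d)$, on which $\Cl(d)$ acts by left multiplication, and $\Cl^{+}(\p)$ and $H$ act through $\hc$. Then $U\mapsto W=\mathbb{S}_{\p}\otimes U$ is a Morita equivalence, and Proposition \ref{compare} identifies $j_{*}$ with the index of the twisted $\Cl(d)$-linear spin Dirac operator,
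$$\Index_{G}\dirac^{G/H}_{\bullet}:KO_{H}^{*}(\pt)\to KO_{G}^{*-d}(\pt).$$
A self-dual irreducible complex $H$-module $U_{\mu}$ contributes to $KO^{*}_{H}(\pt)$ a free $KO^{*}(\pt)$-module of rank one. Its generator $[U_{\mu}]$ has degree $0$ if $U_{\mu}$ is real and degree $-4$ if $U_{\mu}$ is quaternionic. Each dual pair of the remaining irreducibles contributes a copy of $K^{*}(\pt)$. We use the same notation for $G$.

\begin{theorem}\label{bwb}
In this situation, let $U_{\mu}$ be self-dual with highest weight $\mu$, and view $\xi=\mu+\rho_{H}$ as an element of $\h\subset\g$. If $\iota(H)=\iota(G)$ and $\xi$ is conjugate to $\lambda+\rho_{G}$ for an irreducible $G$-module $V_{\lambda}$, then
$$\Index_{G}\dirac^{G/H}_{U_{\mu}}=\pm\,\eta^{r}\,[V_{\lambda}].$$
Otherwise this index is zero. If $r>0$, then the index also vanishes on the summands belonging to the irreducibles which are not self-dual.
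\end{theorem}

\begin{proof}
Our equivalences are tensor products with $\Cl(\h)\otimes\mathbb{S}_{\p}$ and $\Cl(\g)$. On each of these the relevant superalgebra acts as the full real endomorphism algebra, so $u$ acts there by skew-adjoint real scalars, that is, by zero. Hence $u$ becomes the given action of $\h$ on $U$, or of $\g$ on $V$. By Lemma \ref{fiber}, the summand of $U_{\mu}$ is the group of $\F_{H}(\xi)$, and the summand of $V_{\lambda}$ is $\Sigma(\lambda+\rho_{G})$. Moreover, $H$ inverts $\xi$ if and only if $U_{\mu}$ is self-dual. All of the vanishing statements now follow from Theorem \ref{formula}, Lemma \ref{cases}, and (\ref{eq:aminus}).

In the remaining case we have $\fa^{-}=0$, since equality holds in (\ref{eq:aminus}). In each degree, $\F_{H}(\xi)$ is equivalent to the category of supermodules over some $\Cl(n)$ or $\mathbb{H}\otimes\Cl(n)$, so it has just one irreducible up to parity reversal. Restricting a nonzero object of $\F_{G}(\xi)$ gives a nonzero $F$ with $F^{\circ}=F$, and therefore $F^{\circ}=F$ for all $F$. Thus $\F'(\xi)=\F_{H}(\xi)$. The isomorphism in Lemma \ref{cases}(c) matches $[U_{\mu}]$ with $\pm[V_{\lambda}]$, as a homogeneous generator of a free $KO^{*}(\pt)$-module of rank one is unique up to sign.
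\end{proof}

The sign matters only for $r=0$, where it is the sign in the complex formula of \cite[\S 9]{L}.

\begin{example}
For $S^{5}=\SU(3)/\SU(2)$ we have $r=1$, and both inversion ranks are $1$. The module $\Sym^{k}\C^{2}$ has $\xi$ conjugate to $\frac{k+1}{2}\rho_{G}$. Its index is $\eta\,[V_{m\rho_{G}}]$ if $k=2m+1$, and zero if $k$ is even.

For the $26$-dimensional space $E_{6}/F_{4}$ we have $r=2$, and both inversion ranks are $4$. The coroots of the long simple roots of $F_{4}$ are the simple coroots of $E_{6}$ fixed by the diagram automorphism. The coroots of the short simple roots are sums of two simple coroots which it exchanges. So $\mu+\rho_{H}$ is always strictly dominant for $E_{6}$, and it is integral exactly when the labels of $\mu$ at the two short simple roots are odd. For these $\mu$ the index is a nonzero class $\eta^{2}[V_{\lambda}]$, and for all other $\mu$ it is zero.
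\end{example}

\section{The vanishing criterion}
\label{section-vanishing}

We return to an arbitrary pair $H\subset G$. The invariant differential forms on $G/H$ are the elements of $(\Lambda^{*}\p)^{H}\subset\Cl(\p)$.

\begin{theorem}\label{vanishing}
Let $H$ be a closed subgroup of a compact Lie group $G$.
\begin{enumerate}
\item[(a)] We have $j_{*}=0$ for all twistings if and only if $\bigoplus_{k}(\Lambda^{4k+3}\p)^{H}$ contains an element which is invertible in $\Cl(\p)$. If it does not, then some homogeneous Clifford bundle has a nonzero index in $KO_{G}^{-n}(\pt)$ with $0\leq n\leq2$.
\item[(b)] We have $2j_{*}=0$ for all twistings if and only if each $h\in H$ fixes a nonzero vector in $\p$. Otherwise some index in $KO^{0}_{G}(\pt)$ has infinite order.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C=\Cl^{+}(\p)^{H}$. This superalgebra acts through $\hc$ by even and odd endomorphisms on every $\Ind M$. By (\ref{eq:chat}), the condition in (a) says that $C$ contains an invertible skew-adjoint odd element $P$. This holds if and only if $C$ contains an odd element $J$ with $J^{2}=-1$. Indeed, we can take $J=P(-P^{2})^{-1/2}$, or conversely $P=J-J^{*}=J(1+JJ^{*})$. Such a $J$ is a supersymmetry of $\Ind M$, and so it forces $j_{*}=0$.

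For the converse, let $Z$ be a $C\tensor\Cl(n)$-supermodule, and put $W=\Cl^{+}(\p)\otimes_{C}Z$. Averaging over $H$ is a $C$-bimodule projection from $\Cl^{+}(\p)$ onto $C$, so the $G$-invariant sections of $G\times_{H}W$ form the space $W^{H}=Z$. The component of $\Index_{G}\dirac^{W}$ at the trivial representation is therefore $[Z]\in KO^{-n}(\pt)$. By Proposition \ref{compare}, it is enough to find $Z$ with $[Z]\neq0$.

The superalgebra $C$ is semisimple. By the graded Wedderburn theorem and the classification in \cite{W}, it is a product of superalgebras of the following two kinds:
\begin{align*}
&\End(\R^{p|q})\otimes\mathbb{D},&&\mathbb{D}=\R,\ \C,\ \mathbb{H};\\
&\End(\R^{p})\otimes\mathbb{D},&&\mathbb{D}=\C\otimes\Cl(1),\ \Cl(n),\ \Cl^{+}(n)\quad(1\leq n\leq3).
\end{align*}
A factor of the first kind contains an odd square root of $-1$ if $p=q$. A factor of the second kind contains one if $p$ is even, or if $\mathbb{D}$ is neither $\Cl^{+}(1)$ nor $\Cl^{+}(2)$; for $\Cl^{+}(3)$, use the product of the generators. So if $C$ contains no such root, it has a factor of one of two types. If this factor is of the first kind with $p\neq q$, take $n=0$ and $Z=\R^{p|q}\otimes\mathbb{D}$, whose class is $(p-q)\dim\mathbb{D}\neq0$. If it is $\End(\R^{p})\otimes\Cl^{+}(n)$ with $p$ odd and $n\in\{1,2\}$, take $Z=\R^{p}\otimes\Cl(n)$, with $\Cl^{+}(n)$ acting through $\hc$. Its class is $p\,\eta^{n}\neq0$. This proves (a).

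For (b), we compute the superdimension of $C$ in two ways:
$$\sum(p-q)^{2}\dim\mathbb{D}=\sdim C=\int_{H}{\det}_{\p}(1-h)\,dh,$$
where the sum is over the factors of the first kind. The integrand is continuous and nonnegative. So if some $h$ has no nonzero fixed vector, there is a factor with $p\neq q$, and the index constructed above has infinite order. Otherwise $p=q$ in all such factors, and $\End(\R^{2})\otimes C$ contains an odd square root of $-1$. This is a supersymmetry of $\Ind M\oplus\Ind M$.
\end{proof}

The complex super representation groups are torsion-free, so under the condition in (b) complex Dirac induction vanishes, which extends Bott's vanishing theorem. For connected $G$, each element of $H^{0}$ fixes a subspace of $\p$ of dimension at least $r$. In view of Theorem \ref{image}, one might therefore expect real Dirac induction to vanish whenever each $h\in H$ fixes a subspace of dimension at least three. This is false, and no larger bound suffices either.

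\begin{example}
For $k\geq1$, let $R$ be the binary Reed-Muller code of order $k$ and length $2^{2k+1}$. It is self-dual, its weights are divisible by four, and its minimum weight is $2^{k+1}$ (see \cite{MS}). Write its words as $(x_{0},x)$ with $x_{0}\in\Z_{2}$, and consider the code
$$D=\bigl\{(x,x,x):(x_{0},x)\in R\bigr\}$$
of length $n=3(2^{2k+1}-1)$. The weight of $(x,x,x)$ is $0$ mod $4$ if $x_{0}=0$, and $1$ mod $4$ if $x_{0}=1$. Let the dual code $H=D^{\perp}$ act on the torus $T^{n}$ by inverting coordinates, and put $G=T^{n}\rtimes H$. The space $(\Lambda^{*}\p)^{H}$ is spanned by the monomials indexed by $D$, so it is zero in degrees $3$ mod $4$. By Theorem \ref{vanishing}(a), real Dirac induction is nonzero.

On the other hand, the coordinates fixed by $h\in H$ form the support of $y=h+(1,\ldots,1)$, which we write in three blocks as $(y_{1},y_{2},y_{3})$. For all $(x_{0},x)\in R$ we have $y\cdot(x,x,x)=x_{0}$. So $(1,\,y_{1}+y_{2}+y_{3})$ is a nonzero word of $R^{\perp}=R$, and every $h\in H$ fixes a subspace of $\p$ of dimension at least $2^{k+1}-1$.
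\end{example}

\end{document}
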